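\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\COST}{\mathrm{COST}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\rr}{\textcircled{r}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}:}

\title{Fully Dynamic Consistent $k$-Center Clustering\\ Within a Factor of Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{consistent $k$-center clustering}, points of a metric space are inserted and deleted, and an algorithm must keep a good set of $k$ centers while swapping few of them after each update. The number of swaps is called the \emph{recourse}. The best approximation ratios known for constant worst-case recourse are $24$ with two swaps per update [{\L}\k{a}cki \rr{} Haeupler \rr{} Grunau \rr{} Rozho\v{n} \rr{} Jayaram, SODA '24] and $50$ with one swap [Forster and Skarlatos, SODA '25].

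We give a deterministic $4$-approximation with constant worst-case recourse. It takes exponential time. In polynomial time, we obtain ratio $12$ with two swaps and ratio $24$ with one swap, improving both earlier results. Finally, we show that one swap per update cannot match the offline ratio of $2$: it forces a ratio of at least $1+\sqrt5\approx 3.236$.
\end{abstract}

\section{Introduction}

The $k$-center problem is one of the basic formulations of clustering. Given a finite set $P$ in a metric space $(\mathcal X,d)$, we choose at most $k$ centers so that the largest distance from a point of $P$ to its nearest center is small. Greedy algorithms achieve approximation ratio $2$ \cite{Gon85,HS86}, and doing better is NP-hard \cite{HN79}.

When $P$ changes over time, replacing a center can be far more expensive than computing where it should be. Lattanzi and Vassilvitskii \cite{LV17} therefore proposed to study \emph{consistent} algorithms, whose centers change little. We use the model of \cite{LHGRJ24}. Each update inserts or deletes one point. The centers of the algorithm must belong to the current set $P$, while the optimum may use any points of $\mathcal X$. An update has \emph{recourse} at most $R$ if the center sets before and after it satisfy $|C\triangle C'|\le 2R$. In this model a ratio of $2$ is unavoidable even offline and with unlimited time, as two points and their midpoint show.

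Early work considered only insertions \cite{CCFM04,LV17,FLNS21}. The first fully dynamic algorithm with constant worst-case recourse is due to {\L}\k{a}cki \rr{} Haeupler \rr{} Grunau \rr{} Rozho\v{n} \rr{} Jayaram \cite{LHGRJ24}. It has ratio $24$, with recourse $1$ for insertions and $2$ for deletions. Forster and Skarlatos \cite{FS25} lowered the recourse to $1$ at ratio $50$, and obtained ratio $6$ when all updates are insertions or all are deletions. Bhattacharya et al.\ \cite{BCFLP25} gave a randomized $8$-approximation whose recourse is constant in expectation against an oblivious adversary. Grilnberger and Skarlatos combined constant ratio and constant worst-case recourse with near-optimal update time \cite{GS26a}. They also improved the ratio $6$ for insertions only, and showed that a ratio below $\sqrt2$ requires recourse $k$ in their setting \cite{GS26b}. Without any bound on the recourse, ratio $2+\varepsilon$ can be maintained efficiently \cite{BEF23}.

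So consistency has so far cost a factor of at least twelve over the offline ratio, if the guarantee is to hold for every update. We ask how much of this loss is necessary.

\begin{center}
\fbox{\parbox{0.85\textwidth}{\centering\it How close to the offline ratio can a fully dynamic algorithm with constant worst-case recourse get?}}
\end{center}

Our main result is that the loss is at most a factor of two.

\begin{theorem}\label{thm:main}
There is a deterministic fully dynamic algorithm that maintains a $4$-approximate $k$-center solution, and whose worst-case recourse is bounded by an absolute constant.
\end{theorem}

This algorithm computes optimal clique partitions, so its running time is exponential, and its recourse is a large constant. A different construction is efficient and keeps the recourse of the earlier algorithms.

\begin{theorem}\label{thm:poly}
There are deterministic fully dynamic algorithms for $k$-center that maintain
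\begin{enumerate}
\item a $24$-approximate solution with recourse at most $1$ for every update;
\item a $12$-approximate solution with recourse at most $1$ for an insertion and $2$ for a deletion.
\end{enumerate}
Their update time is polynomial in $|P|$ and the logarithm of the aspect ratio.
\end{theorem}

The first part improves the ratio of \cite{FS25} from $50$ to $24$, and the second improves that of \cite{LHGRJ24} from $24$ to $12$. None of our algorithms needs a bound on the distances in advance. Unlike the algorithm of \cite{LHGRJ24}, they work for one given value of $k$.

The best one could hope for is ratio $2$ with recourse $1$. We rule this out.

\begin{theorem}\label{thm:lower}
Let $k\ge5$. Every deterministic fully dynamic algorithm with recourse at most $1$ has approximation ratio at least $1+\sqrt5$, whatever its running time.
\end{theorem}

These bounds are not tight. The optimal ratio lies in $[2,4]$ for constant recourse and in $[1+\sqrt5,24]$ for recourse $1$. We also do not know whether Theorem~\ref{thm:main} can be achieved in polynomial time.

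\paragraph{Roadmap}
Section~\ref{sec:overview} describes the ideas informally. Section~\ref{sec:formal} proves Theorem~\ref{thm:main}. Sections~\ref{sec:poly} and~\ref{sec:lower} prove Theorems~\ref{thm:poly} and~\ref{thm:lower}, and each can be read directly after Section~\ref{sec:notation}.

\section{Technical Overview}\label{sec:overview}

\subsection{Cells and links}

Let $r$ be the smallest number such that $P$ splits into $k$ cells of diameter at most $r$. Then $r$ is at most twice the optimum, so we may aim for cost $2r$. One center in each cell gives cost $r$, and a deleted center is easily replaced within its cell. The trouble is that one update can change the best partition completely.

The spare factor of two lets us save centers. Call two cells \emph{adjacent} if they contain points at distance at most $r$. Either of these points serves both cells at distance $2r$. We call such a pair of cells, sharing one center, a \emph{link}. This gives a dichotomy. If there are many disjoint adjacent pairs, we have many spare centers and can ignore many insertions. If there are few, most cells are isolated from each other, and every partition of similar size essentially contains them. Then a new partition needs few new centers.

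\subsection{Choosing the scale}

We must also stay prepared for the optimum to fall. At a smaller scale $r$, the set $P$ needs $k+T$ cells for some $T$. This certifies $r$ as a lower bound for about $T$ further updates. Lowering $r$ increases $T$ and decreases the number of available links. We stop at the scale where the number of links is a large constant times $T$. Three things hold there at once: the lower bound survives $\Omega(T)$ updates, the links absorb $\Omega(T)$ updates, and the next partition needs only $O(T)$ new centers. We spread these changes over $T/10$ updates.

During the change, some links belong to the old partition and some to the new one, and a point might be abandoned by both. We match old cells to new cells that they intersect. A point that could be abandoned then lies in two matched pairs, and it can serve all four cells by itself. So either such points are rare and can be avoided, or they supply the spare centers that we need.

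Tying the length of an epoch to the number of centers that can be spared goes back to work on consistent $k$-median \cite{FLNS21,BCF25}. Moving gradually to a precomputed solution is also a known technique, used for instance in \cite{GS26a}. The new points here are the choice of scale and a transition that loses nothing in the ratio.

\subsection{Anchors and towers}

For Theorem~\ref{thm:poly} we use geometrically growing scales, as in the doubling algorithm \cite{CCFM04}. At the current scale we keep well-separated \emph{anchors}, each responsible for a cell. For recourse $1$, a lost anchor is replaced by the alternating-path procedure of Forster and Skarlatos \cite{FS25}.

In \cite{FS25}, cells are merged when the scale grows, so their diameters compound. We instead choose the new anchors afresh from all of $P$. An old cell contains at most one of them, so each inherits its own old center, and no center moves. Keeping the certificate apart from the actual centers is in the spirit of the geometric and smooth ranks of \cite{LHGRJ24}. To be able to return to smaller scales, each center remembers the anchors it has served, in a \emph{tower}. The balls around the points of a tower are nested. Hence different towers are disjoint, and a deletion destroys at most one.

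\section{Formal proof}\label{sec:formal}

This section proves Theorem~\ref{thm:main}. We fix notation in Section~\ref{sec:notation}, choose the scale in Section~\ref{sec:invariants}, describe the algorithm in Section~\ref{sec:algorithm}, and conclude in Section~\ref{sec:finish}.

\subsection{Basic notation}\label{sec:notation}

We write $B(x,r)$ for the closed ball of radius $r$ around $x$, and
\[
\COST(P,C)=\max_{p\in P}d(p,C),\qquad \OPT(P)=\min_{C\subseteq\mathcal X,\ |C|\le k}\COST(P,C).
\]
Let $D(P)$ be the least $r$ such that $P$ has a partition into at most $k$ sets of diameter at most $r$. The clusters of an optimal solution show that $D(P)\le2\,\OPT(P)$. The $O(\cdot)$ notation hides only absolute constants.

While $|P|\le k$, all our algorithms output $P$. They start afresh when $|P|$ grows to $k+1$, and from then on output exactly $k$ centers. Any two $k$-subsets of a set of size $k+1$ differ by at most one swap, so passing between the two regimes has recourse at most $1$. We therefore assume $|P|>k$ when describing the algorithms.

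\subsection{Basic definitions and invariants}\label{sec:invariants}

\paragraph{Threshold graphs}
Stamp each point with the time of its latest insertion. The \emph{key} of a pair of points is the triple (distance, smaller stamp, larger stamp), and keys are ordered lexicographically. Distinct pairs of $P$ have distinct keys. For such a triple $\lambda$, let $r(\lambda)$ be its first entry. Let $G_\lambda(P)$ be the graph on $P$ whose edges are the pairs with key at most $\lambda$.

A \emph{partition} of a graph will always mean a partition of its vertices into cliques, called \emph{cells}. Let $\theta_\lambda(P)$ be the least number of cells in a partition of $G_\lambda(P)$. Every pair at distance less than $r(\lambda)$ is an edge, so
\begin{equation}\label{eq:lb}
\theta_\lambda(P)>k\quad\Longrightarrow\quad r(\lambda)\le D(P).
\end{equation}
Two cells are \emph{adjacent} if an edge joins them. For a partition $\cK$ of $G_\lambda(P)$, let $\nu_\lambda(\cK)$ be the largest number of disjoint pairs of adjacent cells. We omit $\lambda$ when the graph is clear.

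\begin{definition}[Links and Solutions]
Let $\cK$ be a partition of $G_\lambda(P)$. A \emph{link} is a pair of cells together with a \emph{center}, which lies in one of them and is within $2r(\lambda)$ of every point of both. A \emph{solution for $(\lambda,\cK)$} consists of disjoint links and one center inside each cell that is in no link.
\end{definition}

A solution with $q$ links has $|\cK|-q$ centers and cost at most $2r(\lambda)$. Every adjacent pair yields a link, centered at an endpoint of the joining edge.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\cK$ and $\cK'$ be partitions of the same graph. Then at least $2|\cK|-|\cK'|-4\nu(\cK)$ cells of $\cK$ are contained in pairwise distinct cells of $\cK'$.
\end{lemma}
\begin{proof}
The $|\cK|-2\nu(\cK)$ cells outside a maximum family of disjoint adjacent pairs are pairwise non-adjacent. So each cell of $\cK'$ meets at most one of them. If $s$ of them meet two or more cells of $\cK'$, then $|\cK|-2\nu(\cK)+s\le|\cK'|$. The remaining $|\cK|-2\nu(\cK)-s$ are contained in distinct cells of $\cK'$.
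\end{proof}

\paragraph{The balanced scale}
Put $a=200$ and define
\[
e_\lambda(P)=\theta_\lambda(P)-k,\qquad
h_\lambda(P)=\max_{\cK}\Big(k-|\cK|+\frac{\nu_\lambda(\cK)}{a}\Big),
\]
where $\cK$ ranges over the partitions of $G_\lambda(P)$. Clearly $h_\lambda\ge-e_\lambda$. As $\lambda$ grows, $e_\lambda$ does not increase and $h_\lambda$ does not decrease.

\begin{lemma}\label{lem:lipschitz}
Inserting or deleting a point changes each of $e_\lambda$ and $h_\lambda$ by at most $1$. Adding one edge to the graph decreases $e$ by at most $1$ and increases $h$ by at most $2$.
\end{lemma}
\begin{proof}
Adding a point as a singleton cell adds one cell and destroys no adjacent pair. Removing a point from its cell adds no cell and destroys at most one pair of a disjoint family. This proves the first claim.

For the second, take a partition of $G+uv$, and split off $u$ as a singleton if $u$ and $v$ share a cell. The result is a partition of $G$ with at most one more cell. Of a disjoint family of adjacent pairs, only the pair containing the cell of $u$ can be lost.
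\end{proof}

In the edgeless graph $h=-e<e$, and in the complete graph $h\ge-e\ge0\ge e$. So the following is well defined.

\begin{definition}[Balanced Scale]
Let $\lambda(P)$ be the smallest key $\lambda$ of a pair in $P$ with $h_\lambda(P)\ge e_\lambda(P)$, and let $T(P)=e_{\lambda(P)}(P)$.
\end{definition}

\begin{lemma}\label{lem:scale}
Let $\lambda=\lambda(P)$ and $T=T(P)$. Then $0\le T\le h_\lambda(P)\le T+3$ and $r(\lambda)\le D(P)$. If $P'$ arises from $P$ by $t$ updates and $|P'|>k$, then $|T(P')-T|\le t+3$.
\end{lemma}
\begin{proof}
Let $e^-$ and $h^-$ be the values for $G_\lambda(P)$ without the edge of key $\lambda$. Then $-e^-\le h^-<e^-$, so $e^-\ge1$. By Lemma~\ref{lem:lipschitz}, $T\ge e^--1\ge0$ and $h_\lambda(P)\le h^-+2\le T+3$. The smaller graph contains all pairs at distance less than $r(\lambda)$ and needs more than $k$ cells, so $r(\lambda)\le D(P)$.

Write $\lambda'=\lambda(P')$ and $T'=T(P')$. By symmetry assume $\lambda\le\lambda'$. Then $T'\le e_\lambda(P')\le T+t$, and $T'+3\ge h_{\lambda'}(P')\ge h_\lambda(P')\ge T-t$.
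\end{proof}

\begin{lemma}[Plan Lemma]\label{lem:plan}
Let $\lambda=\lambda(P)$ and $T=T(P)$. The graph $G_\lambda(P)$ has a partition $\cB$ with $k+E$ cells such that
\[
T\le E\le10T+16\qquad\text{and}\qquad\nu(\cB)\ge a(E+T).
\]
\end{lemma}
\begin{proof}
Let $\cB$ attain the maximum in $h_\lambda(P)$. Then $E\ge T$, and $\nu(\cB)\ge a(E+T)$ because $h_\lambda(P)\ge T$. It remains to bound $E$ from above.

Since $h_\lambda(P)\le T+3$, every partition with at most $k+T$ cells has $\nu\le m$, where $m=a(2T+3)$. Let $\cK$ be a partition with $k+T$ cells. By Lemma~\ref{lem:rigid}, we can select at least $k+2T-E-4m$ cells of $\cK$ that lie in distinct cells of $\cB$. Enlarge each selected cell to the cell of $\cB$ containing it, and remove the absorbed points from the other cells of $\cK$.

The resulting partition has at most $k+T$ cells. It contains all but at most $2(E-T)+4m$ cells of $\cB$. Hence
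\[
a(E+T)-2(E-T)-4m\le m.
\]
With $a=200$ this reads $198E\le1798T+3000$.
\end{proof}

\subsection{Algorithm}\label{sec:algorithm}

The algorithm keeps a set of \emph{open} centers. We bound the number of centers opened per update here, and deal with closed centers in Section~\ref{sec:finish}.

At certain times, called \emph{checkpoints}, the algorithm computes $\lambda=\lambda(P)$, $T=T(P)$, and $\cB$ and $E$ as in Lemma~\ref{lem:plan}. It sets
\[
q=\begin{cases}30T&\text{if }T\ge1,\\ E&\text{if }T=0,\end{cases}
\qquad
\ell=\begin{cases}\lfloor T/10\rfloor&\text{if }T\ge1000,\\ 1&\text{otherwise.}\end{cases}
\]
Note that $E\le q\le\nu(\cB)$. The next checkpoint comes $\ell$ updates later. A checkpoint is \emph{long} if $T\ge1000$ and \emph{short} otherwise. The first one has $|P|=k+1$, so it is short. Between checkpoints, partitions are updated \emph{lazily}: an inserted point becomes a singleton cell, and a deleted point leaves its cell. Empty cells are dropped at the next checkpoint.

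Consider a checkpoint other than the first. We use primes for the quantities of the previous checkpoint, and write $\cA$ for the partition $\cB'$ after its $\ell'$ lazy updates. We maintain the following invariant.
\begin{quote}
$(\ast)$\quad On reaching the checkpoint, the open centers form a solution for $(\lambda',\cA)$ with at least $q'-\ell'$ and at most $q'$ links.
\end{quote}
Let $\mu=\max(\lambda,\lambda')$. Both $\cA$ and $\cB$ are partitions of $G_\mu(P)$. Lemmas~\ref{lem:lipschitz}, \ref{lem:scale} and~\ref{lem:plan} give
\begin{equation}\label{eq:old}
\begin{gathered}
|T-T'|\le\ell'+3,\qquad |\cA|\le k+E'+\ell',\qquad \nu_\mu(\cA)\ge2aT'-\ell',\\
\theta_\mu(P)\ge k+\min(T,\,T'-\ell'),\qquad h_\mu(P)\le\max(T,\,T'+\ell')+3.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:stable}
Both $\cA$ and $\cB$ have $k\pm O(T+1)$ cells. All but $O(T+1)$ cells of $\cA$ are contained in pairwise distinct cells of $\cB$.
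\end{lemma}
\begin{proof}
Since $\ell'\le T'/10+1$, the first bound in \eqref{eq:old} gives $T'=O(T+1)$. The claim on the sizes follows, because $\theta_\mu(P)\ge k-1$. By the definition of $h_\mu$,
\[
\nu_\mu(\cA)\le a\big(h_\mu(P)+|\cA|-k\big)=O(T+1).
\]
Now apply Lemma~\ref{lem:rigid} to $\cA$ and $\cB$.
\end{proof}

We call the cells of $\cA$ given by this lemma \emph{stable}.

\subsubsection{Short checkpoints}

At a short checkpoint we switch at once to a solution for $(\lambda,\cB)$ with $q$ links. It has $k+E-q\le k$ centers and cost at most $2r(\lambda)\le2D(P)$. Whenever an unlinked cell contains an open center, we reuse it. By $(\ast)$ and Lemma~\ref{lem:stable}, all but $O(1)$ cells of $\cB$ contain an unlinked stable cell, and hence an open center. So the switch opens $O(1)$ centers. (The first checkpoint is covered by Section~\ref{sec:notation}.)

The next update is applied lazily. An inserted point is opened. After a deletion we dissolve the link of the affected cell, if there is one, and open a center in each nonempty cell left without one. This opens at most two centers and establishes $(\ast)$ for the next checkpoint, which takes place before we output anything.

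\subsubsection{Long checkpoints}

\begin{lemma}[Transition Lemma]\label{lem:transition}
Suppose that $(\ast)$ holds at a long checkpoint. We can process the next $\ell$ updates, opening $O(1)$ centers for each, so that $(\ast)$ holds at the next checkpoint. Throughout, including at the checkpoint itself, at most $k$ centers are open and their cost is at most twice the current value of $D(P)$.
\end{lemma}
\begin{proof}
From $T\ge1000$ and \eqref{eq:old} we get $\ell'\le T'/10$, and then
\[
0.9T\le T'\le1.12T,\qquad \ell'\le0.12T .
\]
So $\theta_\mu(P)\ge k+0.78T$ at the checkpoint, and $\theta_\mu(P)>k$ during the next $\ell$ updates. By \eqref{eq:lb}, it suffices to keep the cost at most $2r$, where $r=r(\mu)$.

\paragraph{Groups}
Consider the bipartite graph in which a cell of $\cA$ is joined to a cell of $\cB$ if they intersect. A vertex cover of it is a family of cliques covering $P$, so it has size at least $\theta_\mu(P)\ge k$. By K\H{o}nig's theorem there is a matching of size at least $k$.

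Each matched pair forms a \emph{group} $(A_i,B_i)$ with $A_i\in\cA$ and $B_i\in\cB$. Each unmatched cell forms a group whose other side is empty. Every set $A_i\cup B_i$ has diameter at most $2r$, so any one of its points serves the whole group. The number of groups is at most
\[
|\cA|+|\cB|-k\le k+E'+\ell'+E\le k+21.4T .
\]

We use three kinds of links between two different groups $i$ and $j$.
\begin{itemize}
\item An \emph{old link} is a link between $A_i$ and $A_j$. It serves these two cells.
\item A \emph{new link} is a link between $B_i$ and $B_j$ with respect to $\lambda$. It serves these two cells.
\item A \emph{cross link} has its center in $A_i\cap B_j$. The center lies in both groups, so it serves all four cells.
\end{itemize}
Here serving means being within distance $2r$ of every point. Links are \emph{disjoint} if they share no group.

\paragraph{Three families of links}
Let $M_0$ be the family of old links given by $(\ast)$, so $26T\le|M_0|\le34T$. By \eqref{eq:old} there are at least $300T$ disjoint old links. By Lemma~\ref{lem:plan} there are at least $400T$ disjoint new links. Let $U$ be a maximal family of disjoint cross links. We choose families $M_1$ and $M_2$, each of $30T$ disjoint links.

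\emph{Case 1: $|U|\ge100T$.} Take $M_1\subseteq U$ disjoint from $M_0$, which occupies at most $68T$ groups. Take new links $M_2$ disjoint from $M_1$.

\emph{Case 2: $|U|<100T$.} Take old links $M_1$ disjoint from $U$ and $M_0$, which together occupy at most $268T$ groups. Take new links $M_2$ disjoint from $U$ and $M_1$, which together occupy at most $260T$ groups.

\paragraph{The schedule}
To \emph{give group $i$ its own center} means to open a point of $B_i$ if $B_i\neq\emptyset$, and otherwise a point of $A_i$ if there is one. This replaces any center the group had. To \emph{activate} a link, we open its center and give up the own centers of its two groups. To \emph{deactivate} it, we give up its center and give both groups their own centers. A point stays open as long as some group or active link uses it.

Initially $M_0$ is active, and the unlinked cells of $\cA$ provide the own centers of their groups. We perform the following operations one at a time.
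\begin{enumerate}
\item Give its own center to each unlinked group that has $B_i\ne\emptyset$ and no own center in $B_i$.
\item Activate the links of $M_1$.
\item Deactivate the links of $M_0$.
\item Activate the links of $M_2$.
\item Deactivate the links of $M_1$.
\end{enumerate}
A stable cell $A_i$ meets only one cell of $\cB$, so either $A_i\subseteq B_i$ or $B_i=\emptyset$. Step 1 therefore concerns only groups whose side $A_i$ is empty or not stable. By Lemma~\ref{lem:stable} there are $O(T)$ of these. So there are $O(T)$ operations in total, and we perform $O(1)$ of them after each of the $\ell$ updates.

The updates themselves are handled as follows. An inserted point $p$ forms a new group $(\{p\},\{p\})$ with its own center. A deleted point $p$ leaves its two cells. Each of the at most two groups that used $p$ as its own center is given a new one. Each link of $M_0\cup M_1\cup M_2$ centered at $p$ is deactivated if it is active, and is \emph{cancelled}, which means that the schedule skips it. A deletion cancels at most one link from each of the three families. So each update opens $O(1)$ centers.

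\paragraph{Number of centers}
The active links are always disjoint. At any moment, one of $M_0,M_1,M_2$ is entirely active apart from its cancelled links, so at least $26T-\ell\ge25T$ links are active. There are at most $k+21.4T+\ell\le k+22T$ groups. Hence fewer than $k$ centers are open.

\paragraph{Cost}
During Step 1 all active links are old, and every unlinked group with $A_i\ne\emptyset$ has its own center. So every cell $A_i$ is served.

After Step 1, every nonempty group is linked or has its own center. Consider a point $p\in A_i\cap B_j$. The cell $A_i$ is served unless group $i$ is in an active new link. The cell $B_j$ is served unless group $j$ is in an active old link. Both can happen together only in Case 2, during Steps 4 and 5, with links from $M_2$ and $M_1$. Then $i\neq j$, and neither group is used by $U$. Also, $p$ was present at the checkpoint, since groups created later are never linked. So $p$ is the center of a cross link between $i$ and $j$, which contradicts the maximality of $U$.

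\paragraph{Restoring the invariant}
At the end, only links of $M_2$ are active, and every unlinked group with $B_i\ne\emptyset$ has its center in $B_i$. We forget the cells $A_i$ and close the centers of unlinked groups with $B_i=\emptyset$. If a link has an empty cell, its center becomes the center of the other cell. Each deleted point lay in one cell of $\cB$, so it has affected at most one link of $M_2$. This leaves a solution for $\lambda$ and the lazily updated $\cB$, with between $q-\ell$ and $q$ links.
\end{proof}

\subsection{Finishing the proof of our main theorem}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By induction over the checkpoints, $(\ast)$ always holds. So after each update at most $k$ centers are open, and their cost is at most $2D(P)\le4\,\OPT(P)$. Each update opens at most $b$ centers, for an absolute constant $b$.

We output a set $C\subseteq P$ of exactly $k$ points that contains all open centers. If a point of $C$ is deleted, we replace it by any other point. An open center outside $C$ is swapped for a point of $C$ that is not open. Closed centers otherwise stay in $C$. Thus each update causes at most $b+1$ swaps.
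\end{proof}

\section{Polynomial-time algorithms}\label{sec:poly}

We prove both parts of Theorem~\ref{thm:poly} together. Let $\gamma=4$ for the first part and $\gamma=3$ for the second, and put $\rho_j=\gamma^j$ for $j\in\mathbb Z$. The approximation ratio will be $2\gamma(\gamma-1)$.

\subsection{Basic definitions and invariants}

\begin{definition}[Tower]
A \emph{tower of height $j$} is a sequence $\tau=(\tau_l)_{l\le j}$ of points of $P$ that is constant for all small enough $l$ and satisfies
\[
d(\tau_{l-1},\tau_l)\le\rho_l-\rho_{l-1}\qquad\text{for all }l\le j.
\]
Its \emph{base} is that constant value and its \emph{top} is $\tau_j$. A family of towers of height $j$ is \emph{separated} if $d(\tau_l,\tau'_l)>\rho_l$ for all $l\le j$ and all distinct $\tau,\tau'$ in it. A point of $P$ is \emph{free} if its distance from every top exceeds $\rho_j$.
\end{definition}

\begin{lemma}\label{lem:tower}
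Distinct towers of a separated family have no point in common. Adding the constant tower at a free point keeps the family separated.
\end{lemma}
\begin{proof}
The triangle inequality gives $d(\tau_l,\tau_m)\le\rho_m-\rho_l$ for $l\le m$. So $\tau_l=\tau'_m$ with $l\le m$ would imply $d(\tau_m,\tau'_m)\le\rho_m$. If $x$ is free, then $d(x,\tau_l)>\rho_j-(\rho_j-\rho_l)=\rho_l$.
\end{proof}

\begin{definition}[Valid State]\label{def:state}
A \emph{valid state at level $i$}, with $\rho=\rho_i$, consists of the following.
\begin{enumerate}
\item A separated family of towers of height $i-1$.
\item A set of \emph{anchors} in $P$, at pairwise distances greater than $\rho$. Each anchor $u$ \emph{owns} a different tower, whose top is within $\rho_i-\rho_{i-1}$ of $u$. An anchor is either \emph{ordinary} or \emph{special}. A special anchor $u$ owns the constant tower at $u$.
\item A partition of $P$ into possibly empty sets $N_u$ and $Z_u$, two for each anchor $u$, with
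\[
N_u\subseteq B(u,\rho),\qquad Z_u\subseteq B(u,(\gamma-1)\rho),\qquad\diam Z_u\le2\rho .
\]
Ordinary anchors have $Z_u=\emptyset$. If $\gamma=4$, special anchors have $N_u=\emptyset$.
\end{enumerate}
A valid state is \emph{final} if it has exactly $k$ towers and there is a free point.
\end{definition}

Every point of the tower owned by $u$ is within $\rho$ of $u$. The algorithm keeps a final state and outputs the bases of its towers.

\begin{lemma}\label{lem:ratio}
The bases of a final state form a $2\gamma(\gamma-1)$-approximate solution.
\end{lemma}
\begin{proof}
A point of $N_u$ is within $2\rho\le(\gamma-1)\rho$ of the base of the tower of $u$. A point of $Z_u$ is within $(\gamma-1)\rho$ of $u$, which is then itself a base. The $k$ tops and a free point have pairwise distances greater than $\rho/\gamma$, so $\OPT(P)\ge\rho/(2\gamma)$.
\end{proof}

\subsection{Algorithm}

\paragraph{Changing the level}
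Two operations change the level without changing any base.

\begin{lemma}[Level Lemma]\label{lem:level}
Consider a valid state at level $i$. If every tower is owned, there is a valid state at level $i+1$ with the same bases. If no point is free, there is one at level $i-1$ with the same bases.
\end{lemma}
\begin{proof}
To go up, append to each tower its owner. This gives a separated family of height $i$. As new anchors take a maximal subset of $P$ with pairwise distances greater than $\rho_{i+1}$. Each new anchor $x$ lies in $N_u\cup Z_u$ for some old anchor $u$, and we let $x$ own the tower with top $u$. This is allowed, since
\[
d(x,u)\le(\gamma-1)\rho_i=\rho_{i+1}-\rho_i.
\]
The set $N_u\cup Z_u$ has diameter at most $\gamma\rho_i=\rho_{i+1}$, so different new anchors get different towers. All new anchors are ordinary. By maximality, we can put each point into the set $N_x$ of a new anchor $x$.

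To go down, remove the top from each tower and make it an ordinary anchor that owns the rest of the tower. No point was free, so each point is within $\rho_{i-1}$ of a new anchor.
\end{proof}

\paragraph{Reassigning a set}
An update may leave some points outside all the sets $N_u$ and $Z_u$. We call these points \emph{unassigned}. For $\gamma=4$, the path argument in the next proof is that of \cite{FS25}.

\begin{lemma}[Reassignment Lemma]\label{lem:assign}
Suppose that a state is valid except that some points are unassigned. Let $Z$ be a set of unassigned points with $\diam Z\le2\rho$. We can assign all of $Z$ while adding at most one tower and removing none.
\end{lemma}
\begin{proof}
Call a point \emph{remote} if its distance from every anchor exceeds $\rho$. Suppose that a remote point $x$ is not free. Then $x$ is within $\rho_{i-1}$ of the top of a tower. This tower has no owner, since an owner would be within $\rho$ of $x$. As $\rho_{i-1}\le\rho_i-\rho_{i-1}$, we can make $x$ an ordinary anchor that owns it, with empty sets.

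Repeat this until every remote point is free. By Lemma~\ref{lem:tower}, we may then turn any one remote point into a special anchor with a new constant tower.

\emph{Case $\gamma=3$.} If $Z$ contains a remote point $x$, make it a special anchor with $Z_x=Z$. Otherwise move each point of $Z$ to the set $N_u$ of an anchor $u$ within distance $\rho$.

\emph{Case $\gamma=4$.} First, whenever a point of $Z$ or of some $Z_v$ is within $\rho$ of an ordinary anchor $u$, move it to $N_u$. Write $Z_0$ for what remains of $Z$. Form a directed graph on the symbol $0$ and the special anchors, with an arc $v\to u$ if some point of $Z_v$ is within $\rho$ of $u$. Let $Q$ be the set of vertices reachable from $0$, including $0$.

Suppose that $Z_v$ contains a remote point $x$ for some $v\in Q$. Take a simple path $0=v_0,v_1,\dots,v_m=v$. Make $x$ a special anchor and hand it the set $Z_{v_m}$. Simultaneously, hand $Z_{v_{j-1}}$ to $v_j$ for $1\le j\le m$. Each of these sets has diameter at most $2\rho$ and has a point within $\rho$ of its new anchor. So it lies within $3\rho$ of that anchor.

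Otherwise, every point of $\bigcup_{v\in Q}Z_v$ is within $\rho$ of a special anchor $u$, and $u\in Q$ by the definition of the arcs. Move each such point to the corresponding $N_u$, and declare all anchors in $Q$ ordinary.
\end{proof}

\paragraph{Insertion}
We apply Lemma~\ref{lem:assign} to the set consisting of the new point.

\paragraph{Deletion}
Let $p$ be the deleted point. We remove it from its set. We also remove the tower containing $p$, if there is one; by Lemma~\ref{lem:tower} it is unique. An anchor is \emph{lost} if it equals $p$ or owned the removed tower. At most one anchor is lost: if $p$ lies in the tower of $u$, then $d(p,u)\le\rho$, so $p$ is not an anchor other than $u$.

A lost anchor $u$ ceases to be an anchor, and the points of $N_u$ and $Z_u$ become unassigned. Both sets have diameter at most $2\rho$. We apply Lemma~\ref{lem:assign} to each of them that is nonempty.

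If $\gamma=4$, at most one of the two sets is nonempty. If $\gamma=3$ and both are nonempty, then $u$ is special, so $u=p$ and its tower was removed. Thus, after either kind of update, we have a valid state with $k-1$, $k$ or $k+1$ towers. It has $k-1$ towers only if no tower was added.

\paragraph{Making the state final}
We finish each update with three steps.
\begin{enumerate}
\item If there are $k+1$ towers, go up until some tower has no owner, and discard that tower.
\item If there are $k-1$ towers, go down until some point is free, and add the constant tower at that point.
\item Go down until some point is free.
\end{enumerate}
Going up stops at the latest when $\rho\ge\diam P$, since then there is only one anchor. Going down stops at the latest when $\rho_{i-1}$ is below the smallest distance in $P$. At that level every point other than a top is free, and there are fewer than $|P|$ towers.

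\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
When $|P|$ grows from $k$ to $k+1$, choose $i$ with $\rho_i$ below the smallest distance in $P$. Make each point $u$ an ordinary anchor with a constant tower and $N_u=\{u\}$, and then make the state final.

From then on the state is final after each update, and Lemma~\ref{lem:ratio} gives ratio $24$ for $\gamma=4$ and $12$ for $\gamma=3$. The output always consists of $k$ distinct bases, so the recourse is at most the number of towers added. This is at most one, except for a deletion with $\gamma=3$, where it is at most two.

Finally, $\tau_l$ equals the base of $\tau$ whenever $\rho_l$ is below the smallest distance in $P$. So only $O(\log\Delta)$ levels matter, where $\Delta\ge2$ bounds the aspect ratio of the input. Each step above takes time polynomial in $|P|$ and $\log\Delta$.
\end{proof}

\section{Lower bound}\label{sec:lower}

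\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\varphi=(1+\sqrt5)/2$, so that $\varphi^2=1+\varphi$. Take a grid with $k$ rows and $k-1$ columns. Two distinct grid points have distance $1$ if they share a row, $\varphi$ if they share a column, and $\varphi^2$ otherwise. One further point $z$ has distance $10$ from all of them. This is a metric, because two steps within a row stay in that row, and any other two steps have total length at least $1+\varphi$.

Embed this metric isometrically in $\mathcal X=\ell_\infty^N$ for a suitable $N$. There, every finite set of diameter $\delta$ lies in a ball of radius $\delta/2$.

Suppose that an algorithm has recourse $1$ and ratio less than $2\varphi=1+\sqrt5$. We will delete at most two points, so no row becomes empty. While $z$ is absent, the rows show that $\OPT\le1/2$. The cost of the algorithm is then less than $\varphi$, so each row contains exactly one center. In particular, a deleted center is replaced within its row, and no other center moves.

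Call the current situation \emph{exposed} if every row $i$ contains a point $(i,j)\in P$ such that column $j$ has no center outside row $i$. In an exposed situation we insert $z$. The columns together with $z$ show that $\OPT\le\varphi/2$, so the cost must be less than $\varphi^2$. The algorithm must therefore spend its one swap on opening $z$ and closing the center of some row $i$. The point $(i,j)$ now has no center in its row or its column. So the cost is at least $\varphi^2$, a contradiction.

It remains to reach an exposed situation. Insert the whole grid. If some column has no center, we are done. Otherwise $k-2$ columns contain exactly one center each. Delete such a center $(i,j)$. Its replacement lies in row $i$, in a column that already has a center, and column $j$ now has none.

At least $k-4\ge1$ columns still contain exactly one center. Let $(i',j')$ be such a center, and note that $i'\ne i$. Delete it too. Now column $j'$ has no center, and it has a point in every row except $i'$. Row $i'$ contains the point $(i',j)$, and column $j$ has no center outside row $i'$. So the situation is exposed.
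\end{proof}

If the optimum must also choose its centers from $P$, our upper bounds remain valid, and the same proof gives a lower bound of $\varphi$.

\end{document}
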